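\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qed}{\rule{2.5mm}{3mm}}
\newenvironment{proof}{{\noindent\sc Proof. }}{\hfill$\Qed$\par\medskip}
\newenvironment{proofof}[1]{{\noindent\sc Proof of Theorem~\ref{#1}. }}{\hfill$\Qed$\par\medskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf\large INTERSECTION DENSITY OF TRANSITIVE GROUPS\\
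OF DEGREES WITHOUT SMALL PRIME FACTORS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $I(n)$ be the largest intersection density of a transitive permutation group of degree $n$. Thus $I(n)=1$ exactly when all transitive groups of degree $n$ have the Erd\H{o}s--Ko--Rado property. This is known to hold for prime powers. It was conjectured for products of two odd primes, where it can fail. We prove that $I(n)=1$ for almost all $n\le x$ having no prime factor below $(\log x)^{C\log\log\log x}$, where $C$ is an absolute constant. Consequently the number of $n\le x$ with $I(n)=1$ is at least a constant multiple of $x/(\log\log x\cdot\log\log\log x)$. We also prove that, for each $k$, almost all products of $k$ primes satisfy $I(n)=1$. In all of these degrees every transitive group contains a sharply transitive subset.
\end{abstract}

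\begin{quotation}
\noindent{\em Math. Subj. Class.:} 05C25, 20B25, 11N25, 94B15.
\end{quotation}

\section{Introductory remarks}
\label{sec:intro}

Let $G$ be a transitive permutation group on a finite set $V$. A subset $\F$ of $G$ is {\em intersecting} if any two of its members agree at some point of $V$. The {\em intersection density} $\rho(G)$, introduced in \cite{LSP}, is the largest size of an intersecting set divided by the order of a point stabilizer. Stabilizers are intersecting, so $\rho(G)\ge1$, and $G$ has the {\em Erd\H{o}s--Ko--Rado property}, or {\em EKR-property}, when equality holds. One sufficient condition is that $G$ contain a {\em sharply transitive subset}, that is, a subset in which exactly one element sends $u$ to $v$, for all $u,v\in V$.

Meagher, Razafimahatratra and Spiga \cite{MRS} proposed the study of
$$
I(n)=\max\{\rho(G)\colon G \textrm{ is transitive of degree } n\}.
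$$
It is now known that $I(2p)=2$ for odd primes $p$ \cite{R21}. Hujdurovi\'c, Kutnar, Maru\v si\v c and Miklavi\v c \cite{HKMM} found all densities in degree $2p$ and proved that $I(n)=1$ for every prime power $n$. The next case was the subject of the following conjecture.

\begin{conjecture}
\label{conj:pq}
{\rm\cite[Conjecture~6.6]{MRS}}
If $n$ is a product of two odd primes, then $I(n)=1$.
\end{conjecture}

Counterexamples were constructed from cyclic codes in \cite{HKKMMO}, and groups of degree $pq$ were studied further in \cite{BMR,MR,R23}. As far as we know, the equality $I(n)=1$ has been established only for prime powers and for some products of two primes. There are $O(x\log\log x/\log x)$ such integers up to $x$. This leaves open the basic question about the function $I$.

\begin{question}
\label{que:main}
For which $n$, and for how many $n\le x$, does every transitive group of degree $n$ have the EKR-property?
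\end{question}

Small prime factors are an obstruction: for instance, $I(n)>1$ for every even $n$ that is not a power of $2$. Our main theorem says that, outside a sparse set of degrees, they are the only obstruction.

\begin{theorem}
\label{the:main1}
There is an absolute constant $C$ with the following property. Put $y=(\log x)^{C\log\log\log x}$. Among the integers $n\le x$ with no prime factor up to $y$, the proportion for which every transitive group of degree $n$ contains a sharply transitive subset tends to $1$ as $x\to\infty$. In particular,
$$
|\{n\le x\colon I(n)=1\}|\gg\frac{x}{\log\log x\cdot\log\log\log x}.
$$
\end{theorem}

We expect this lower bound to have the correct order of magnitude, but do not prove a matching upper bound; see Remark~\ref{rem:sharp}. The second theorem shows that Conjecture~\ref{conj:pq}, although false, holds in almost all of the degrees it concerns, and that the same is true for any number of prime factors.

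\begin{theorem}
\label{the:main2}
Fix $k\ge2$. Among the integers $n\le x$ that are products of $k$ distinct primes, the proportion for which every transitive group of degree $n$ contains a sharply transitive subset tends to $1$ as $x\to\infty$. In particular, $I(n)=1$ for almost all products of $k$ distinct primes.
\end{theorem}

Both theorems are unconditional. They rest on an exact answer to the first half of Question~\ref{que:main} for a large class of degrees. Let $\E$ be the set of odd integers $d$ such that some nonabelian simple group has a primitive action of degree $d$, where the natural actions of $A_d$ with $d\ge7$ are not counted. We call $n$ {\em admissible} if $n$ is odd, $\gcd(n,\varphi(n))=1$, and no divisor of $n$ lies in $\E$. Admissible integers are square-free, and their divisors are admissible. A prime divisor $q$ of $n$ is {\em good} for $n$ if every nonzero cyclic code of length $n/q$ over $\FF_q$ contains a word with no zero coordinate, and {\em bad} otherwise.

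\begin{theorem}
\label{the:main3}
Let $n$ be admissible. Then $I(n)$ is at least each bad prime for $n$, and at most the product of the bad primes. Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\itemsep=0pt
\item $I(n)=1$;
\item every transitive group of degree $n$ contains a sharply transitive subset;
\item every prime divisor of $n$ is good.
\end{enumerate}
\end{theorem}

For degree $pq$, the connection with cyclic codes comes from \cite{HKKMMO,BMR}. Our reduction to solvable groups is in the spirit of the work of Dobson and Spiga on Cayley numbers \cite{DS}, and Lemma~\ref{lem:structure}(ii) is a form of a theorem of Dobson on circulant graphs \cite{D00}.

The main difficulty is to verify condition (iii). The codes involved can be far longer than $q$ and have rate tending to zero, so a union bound over the coordinates is of no use. We look instead among the words fixed by a large group of multipliers. This leads to a single nonzero integer, a product of Gauss periods, which depends on $n/q$ but not on $q$ and has few prime divisors. The large sieve then supplies the multipliers for almost all $n$. The classification of finite simple groups enters only through Proposition~\ref{pro:sparse}.

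\section{Preliminaries}
\label{sec:pre}

\subsection{Derangement graphs}

The {\em derangement graph} $\Gamma_G$ has vertex set $G$, two elements being adjacent when they agree at no point. Its cocliques are the intersecting sets. If $G$ has degree $n$, its cliques of size $n$ are the sharply transitive subsets. The clique--coclique bound for vertex-transitive graphs gives the following.

\begin{proposition}
\label{pro:clique}
{\rm\cite{GM}}
If $G$ is transitive of degree $n$ and $\Gamma_G$ has a clique of size $c$, then $\rho(G)\le n/c$.
\end{proposition}

Note also that $I(n)\ge I(d)$ whenever $d$ divides $n$. Indeed, taking the direct product with a regular group of order $n/d$ changes neither the point stabilizer nor the property of a subset of $G$ being intersecting.

\subsection{Cyclic codes}

Let $q$ be a prime not dividing $m$. A {\em cyclic code} of length $m$ over $\FF_q$ is a subspace of $\FF_q^{\ZZ_m}$ invariant under the cyclic shift. A word has {\em full weight} if none of its coordinates is zero. Let $E$ be the field generated over $\FF_q$ by the $m$-th roots of unity. Every minimal nonzero cyclic code has the form
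\begin{equation}
\label{eq:trace}
W_\omega=\{(\Tr_{E/\FF_q}(a\omega^i))_{i\in\ZZ_m}\colon a\in E\}
\end{equation}
for some $m$-th root of unity $\omega\in E$; see \cite{MS}.

The next construction is the one used in \cite{HKKMMO}. In the language of cyclically covering subspaces, the same codes appear in \cite{CER}.

\begin{proposition}
\label{pro:code}
If some nonzero cyclic code of length $m$ over $\FF_q$ has no word of full weight, then $I(qm)\ge q$.
\end{proposition}

\begin{proof}
Let $W$ be such a code. Let $w\in W$ act on $\FF_q\times\ZZ_m$ by $(u,i)\mapsto(u+w_i,i)$, and let $\ZZ_m$ act by shifting the second coordinate. Each coordinate projection of $W$ is onto, so $G=W\rtimes\ZZ_m$ is transitive, with stabilizers of order $|W|/q$. Every element of the subgroup $W$ fixes a point, so $W$ is intersecting.
\end{proof}

\begin{example}
\label{ex:3p}
{\rm
Let $p\equiv11\pmod{12}$ be prime, so that $3$ is a square modulo $p$ and $-1$ is not. Take $q=3$ and let $\omega$ have order $p$. For a word $w$ of $W_\omega$ we have
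$$
\sum_i w_i^2=\sum_{j,k}a^{3^j+3^k}\sum_i\omega^{i(3^j+3^k)}=0,
$$
because $p$ never divides $3^j+3^k$. This is the classical self-orthogonality of ternary quadratic residue codes. It shows that every weight is a multiple of $3$, so no word has weight $p$, and $I(3p)\ge3$. Hence the words ``almost all'' cannot be dropped from Theorem~\ref{the:main2}, even for large odd $n$.
}
\end{example}

\subsection{Degrees of primitive groups}

\begin{proposition}
\label{pro:sparse}
The number of elements of $\E$ up to $X$ is $O(X^{1/2})$.
\end{proposition}

\begin{proof}
Cameron, Neumann and Teague \cite{CNT} proved that the number of $d\le X$ for which there is a primitive group of degree $d$ other than $A_d$ and $S_d$ is $2\pi(X)+O(X^{1/2})$. The degrees $p$ and $p+1$, for primes $p\ge5$, account for $2\pi(X)+O(1)$ of these. Hence $\E$ has $O(X^{1/2})$ composite elements up to $X$.

By \cite{Gu}, a prime in $\E$ is $11$, $23$, or of the form $(s^k-1)/(s-1)$ with $s$ a prime power and $k\ge2$. If $k=2$, then $s$ is a power of $2$. If $k\ge3$, then $s\le X^{1/(k-1)}$ and $k=O(\log X)$. Again there are $O(X^{1/2})$ possibilities.
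\end{proof}

\subsection{Estimates for primes}

The letters $p$, $q$ and $\ell$ always denote primes, and $\tau(n)$ is the number of divisors of $n$. We use the following standard results; see \cite{IK,T}. The Brun--Titchmarsh inequality and partial summation give
\begin{equation}
\label{eq:BT}
\sum_{\substack{p\le x\\ p\equiv1\ (\mathrm{mod}\ k)}}\frac1p\ll\frac{\log\log x}{\varphi(k)},
\end{equation}
uniformly for $k\ge1$ and $x\ge3$. The large sieve inequality, restricted to prime moduli, gives
\begin{equation}
\label{eq:LS}
\sum_{p\le R}\ \sum_{\substack{\chi\bmod p\\ \chi\ne\chi_0}}\Bigl|\sum_{k\le N}a_k\chi(k)\Bigr|^2\le(N+R^2)\sum_{k\le N}|a_k|^2
\end{equation}
for all complex numbers $a_k$. For $2\le y\le x^{1/2}$ and large $x$, the number of $n\le x$ with no prime factor up to $y$ is $\gg x/\log y$. Finally, by a theorem of Landau, for fixed $k\ge1$ the number of products of $k$ distinct primes up to $x$ is asymptotic to
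\begin{equation}
\label{eq:Landau}
\frac{x(\log\log x)^{k-1}}{(k-1)!\,\log x}.
\end{equation}

\section{Transitive groups of admissible degree}
\label{sec:groups}

We first show that only solvable groups need to be considered.

\begin{lemma}
\label{lem:simple}
Let $T$ be a nonabelian simple group acting transitively on a set of admissible size $d>1$. Then $d\ge7$ and $T\cong A_d$, acting naturally.
\end{lemma}

\begin{proof}
Let $R$ be a point stabilizer and $R_1$ a maximal subgroup containing $R$. The index $e=|T:R_1|$ divides $d$, so it is odd and not in $\E$. Hence $e\ge7$, $T\cong A_e$ and $R_1\cong A_{e-1}$. If $R\ne R_1$, the same argument applied to the simple group $R_1$ shows that $A_{e-1}\cong A_{e'}$ for an odd integer $e'$. This is impossible, since $e-1$ is even.
\end{proof}

We call a finite group an {\em $n$-group} if it is solvable and every prime divisor of its order divides $n$.

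\begin{proposition}
\label{pro:solvable}
Every transitive group of admissible degree $n$ contains a transitive $n$-group.
\end{proposition}

\begin{proof}
It is enough to find a transitive solvable subgroup. A Hall subgroup of it, for the set of prime divisors of $n$, has index coprime to $n$ and is therefore transitive too.

Suppose that some finite group $G$ acts transitively, perhaps unfaithfully, on a set $V$ of admissible size and has no transitive solvable subgroup. Choose $G$ of least order. Then no proper subgroup of $G$ is transitive.

Let $M$ be a minimal normal subgroup of $G$. The number of $M$-orbits is admissible. By minimality there is a subgroup $S\ge M$, transitive on the set of $M$-orbits, with $S/M$ solvable. Then $S$ is transitive on $V$, so $S=G$. As $G$ is not solvable, $M=T_1\times\cdots\times T_k$ with the $T_i$ isomorphic nonabelian simple groups.

\medskip
\noindent{\sc Claim:} $M$ has a non-normal subgroup $U$, with the same orbits as $M$, all of whose $G$-conjugates are $M$-conjugates.
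\medskip

If $M$ acts trivially on $V$, take a nontrivial Sylow subgroup. Otherwise let $\Delta$ be any $M$-orbit, and choose $T_i$ acting nontrivially on $\Delta$. The $T_i$-orbits in $\Delta$ have a common size $d>1$, which divides $|V|$. By Lemma~\ref{lem:simple}, $T_i\cong A_d$ acts naturally on each of them. In particular $d$ does not depend on $\Delta$.

Each $T_j$ permutes these $|\Delta|/d$ orbits, and its orbits on them have a common size dividing $|\Delta|/d$. By Lemma~\ref{lem:simple} this size is $1$ or $d$, and it is $1$ because $|\Delta|$ is square-free. Thus $\Delta$ is a single $T_i$-orbit.

Since $d$ is odd, each $T_j$ has a subgroup $C_j$ generated by a $d$-cycle. This notion does not depend on how $T_j$ is identified with $A_d$, as $\mathrm{Aut}(A_d)=S_d$. The subgroup $U=C_1\times\cdots\times C_k$ is not normal in $M$ and is transitive on every $M$-orbit.

It remains to check that all subgroups generated by a $d$-cycle are conjugate in $A_d$. They are conjugate in $S_d$, so we need an odd permutation normalizing one of them. Write $d=pd'$ and consider the translation group of $\ZZ_p\times\ZZ_{d'}$. It is normalized by multiplication of the first coordinate by a primitive root. This permutation is a product of $d'$ cycles of length $p-1$, and so is odd. The claim follows.

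\medskip
By the Frattini argument, $G=MN_G(U)$. Hence $N_G(U)$ is transitive on the set of $M$-orbits, and its subgroup $U$ is transitive on each of them. So $N_G(U)$ is a proper transitive subgroup, a contradiction.
\end{proof}

An {\em orbital} of a permutation group is an orbit on ordered pairs of points.

\begin{lemma}
\label{lem:structure}
Let $n$ be admissible, and let $G$ be a transitive $n$-group of degree $m$, where $m$ divides $n$. Then:
\begin{enumerate}[(i)]
\itemsep=0pt
\item every prime divisor of $|G|$ divides $m$;
\item some $m$-cycle preserves every orbital of $G$;
\item if $m>1$, there are a prime $p$ dividing $m$, a transitive $n$-group $H$ on a set $\B$ of size $m/p$, and a nonzero $H$-invariant subspace $K$ of $\FF_p^{\B}$, such that $G$ is permutation isomorphic to $K\rtimes H$ acting on $\FF_p\times\B$ by
$$
k(u,B)=(u+k_B,B),\qquad h(u,B)=(u,h(B)).
$$
\end{enumerate}
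\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. A minimal normal subgroup of $G$ is an elementary abelian $p$-group. As $m$ is square-free, its orbits have size $p$. Let $\B$ be the set of these orbits and $K$ the kernel of the action of $G$ on $\B$.

For $B\in\B$, the group induced on $B$ by its setwise stabilizer has a normal subgroup of order $p$, so it lies in $\mathrm{AGL}_1(p)$. Since $\gcd(n,\varphi(n))=1$, the order of $G$ is coprime to $p-1$, and the induced group has order exactly $p$. Thus $K$ is a nontrivial elementary abelian $p$-group. By induction, every prime divisor of $|G/K|$ divides $m/p$. This proves (i).

By the Schur--Zassenhaus theorem, $K$ has a complement $H$. The stabilizer of a block in $H$ has order coprime to $p$, so it fixes that block pointwise. Identify one block $B_0$ with $\FF_p$ in such a way that $K$ acts on it by translations, and give the point $h(u)$, for $u\in B_0$ and $h\in H$, the label $(u,h(B_0))$. This labelling is well defined and gives (iii).

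For (ii), let $\lambda_B$ be the nonzero linear form $k\mapsto k_B$ on $K$. Suppose that $\lambda_{B'}=a\lambda_B$ for some $a\in\FF_p^*$. An element of $H$ sending $B$ to $B'$ then has eigenvalue $a$ on the dual of $K$. The order of $a$ divides both $|H|$ and $p-1$, so $a=1$. Hence any two of the forms $\lambda_B$ are equal or linearly independent. It follows that each orbital of $G$ is of one of the two types
$$
\{((u,B),(u',B'))\colon (B,B')\in O\},\qquad
\{((u,B),(u+a,B'))\colon (B,B')\in O\},
$$
where $O$ is an orbital of $H$, the elements $u,u'$ range over $\FF_p$, and $a\in\FF_p$ is fixed. By induction, some $(m/p)$-cycle $c$ on $\B$ preserves all orbitals of $H$. Then $(u,B)\mapsto(u+1,c(B))$ is an $m$-cycle preserving all orbitals of $G$.
\end{proof}

\begin{proofof}{the:main3}
If $q$ is bad, then $I(n)\ge q$ by Proposition~\ref{pro:code}. For a divisor $m$ of $n$, let $g(m)$ be the product of those prime divisors of $m$ that are good for $n$. We show by induction on $m$ that $\Gamma_G$ has a clique of size $g(m)$ for every transitive $n$-group $G$ of degree $m$.

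Let $m>1$, and write $G=K\rtimes H$ as in Lemma~\ref{lem:structure}(iii). By induction, $H$ has a subset $S$ of size $g(m/p)$ whose members pairwise disagree everywhere on $\B$. This is a clique of $\Gamma_G$, and it is large enough if $p$ is bad.

Suppose that $p$ is good. As $p$ does not divide $|H|$, Maschke's theorem shows that $K$ is the image of a projection of $\FF_p^{\B}$ commuting with $H$. The matrix of this projection is constant on the orbitals of $H$. It therefore commutes with the cycle of length $m/p$ provided by Lemma~\ref{lem:structure}(ii) for $H$. So $K$ is invariant under this cycle, and is a nonzero cyclic code of length $m/p$.

Repeating every word of $K$ exactly $n/m$ times gives a nonzero cyclic code of length $n/p$. Since $p$ is good, $K$ contains a word of full weight. This word is an element $k\in G$ that acts as a $p$-cycle on every block. If $k^is$ and $k^js'$ agree at a point, where $s,s'\in S$, then $s$ and $s'$ agree on the block containing that point. Hence $s=s'$, and then $i\equiv j\pmod p$. Thus $\la k\ra S$ is a clique of size $p\,g(m/p)=g(m)$, completing the induction.

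By Proposition~\ref{pro:solvable}, the derangement graph of every transitive group of degree $n$ has a clique of size $g(n)$. Proposition~\ref{pro:clique} gives $I(n)\le n/g(n)$, which is the product of the bad primes. It also follows that (iii) implies (ii) and that (ii) implies (i). Finally, (i) implies (iii) by the first sentence of the proof.
\end{proofof}

\begin{remark}
{\rm
The sharply transitive subset cannot in general be taken to be a subgroup. Let $n=qm$ be admissible with $m>1$, and take $W=W_\omega$ with $\omega\ne1$. A regular subgroup of $W\rtimes\ZZ_m$ would be cyclic, as every group of order $n$ is. Its elements of order $q$ would be nonzero constant words of $W$, and there are none.
}
\end{remark}

\section{Cyclic codes and Gauss periods}
\label{sec:codes}

Let $m$ be square-free, let $H$ be a subgroup of the unit group $\ZZ_m^*$, and put $\zeta=e^{2\pi i/m}$. The {\em Gauss period}
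$$
\eta(a)=\sum_{h\in H}\zeta^{ah}\qquad(a\in\ZZ_m)
$$
depends only on the $H$-orbit of $a$. Let $t(m,H)$ be the number of $H$-orbits on $\ZZ_m$, and let $N(m,H)$ be the product of $\eta(a)$ over a set of orbit representatives. Gauss periods are a standard tool for computing weights in irreducible cyclic codes \cite{BM}. All we need here is that they are nonzero and not too large.

\begin{lemma}
\label{lem:norm}
The number $N(m,H)$ is a nonzero rational integer, and
$$
|N(m,H)|\le m^{t(m,H)},\qquad t(m,H)\le\tau(m)\,|\ZZ_m^*:H|.
$$
\end{lemma}

\begin{proof}
The Galois group of $\QQ(\zeta)$ permutes the factors of $N(m,H)$, so this algebraic integer is rational. If $a$ has additive order $d$, then $\eta(a)$ is a positive multiple of a nonempty sum of distinct primitive $d$-th roots of unity. As $d$ is square-free, these roots are linearly independent over $\QQ$. Hence $0<|\eta(a)|\le m$.

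The group $\ZZ_m^*$ has $\tau(m)$ orbits on $\ZZ_m$, and each splits into at most $|\ZZ_m^*:H|$ orbits of $H$.
\end{proof}

\begin{lemma}
\label{lem:full}
Let $q$ be a prime not dividing $m$. Suppose that $H\le\la q\ra$ in $\ZZ_m^*$, that $t(m,H)\le q$, and that $q$ does not divide $N(m,H)$. Then every nonzero cyclic code of length $m$ over $\FF_q$ contains a word of full weight.
\end{lemma}

\begin{proof}
It suffices to treat the codes $W_\omega$ in (\ref{eq:trace}). Identify $E$ with the residue field of $\ZZ[\zeta]$ at a prime above $q$. The action on roots of unity identifies $\mathrm{Gal}(E/\FF_q)$ with $\la q\ra\le\ZZ_m^*$. Let $E_0$ be the fixed field of $H$, and put
$$
\beta_i=\Tr_{E/E_0}(\omega^i)=\sum_{h\in H}\omega^{ih}\qquad(i\in\ZZ_m).
$$
Each $\beta_i$ is the reduction of a Gauss period, so it is nonzero because $q$ does not divide $N(m,H)$. Also $\beta_i$ depends only on the $H$-orbit of $i$.

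For $a\in E_0$, the $i$-th coordinate of the corresponding word is
$$
\Tr_{E/\FF_q}(a\omega^i)=\Tr_{E_0/\FF_q}(a\beta_i).
$$
So the coordinates are given by at most $q$ different nonzero linear forms on $E_0$. Their kernels together contain at most $1+q(|E_0|/q-1)<|E_0|$ elements. Any $a$ outside these kernels gives a word of full weight.
\end{proof}

\section{Degrees without small prime factors}
\label{sec:count}

Throughout this section $x$ is large and
$$
L=\log\log x,\qquad L^5\le z\le(\log x)^2,\qquad y=z^{\kappa L}.
$$
Here $\kappa\ge1$ is an absolute constant, fixed after the next lemma. Note that $y$ exceeds every fixed power of $\log x$, while $y=x^{o(1)}$. All implied constants are absolute until the proof of Theorem~\ref{the:main2}.

Let $S(m)$ be the largest divisor of $\varphi(m)$ having no prime factor greater than $z$. Let $H_m$ be the subgroup of $\ZZ_m^*$ formed by the elements whose order has no prime factor up to $z$. Its index is $S(m)$. We shall apply Lemma~\ref{lem:full} with $m=n/q$ and $H=H_m$. The first of the two lemmas below shows that $H_m$ is usually large.

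\begin{lemma}
\label{lem:smooth}
Put $\theta=1/\log z$. There is an absolute constant $c>0$ such that the sum of $S(n)^\theta$ over all square-free $n\le x$ is at most $x(\log x)^c$.
\end{lemma}

\begin{proof}
For square-free $n$ we have
$$
S(n)^\theta=\prod_{p\mid n}S(p)^\theta=\sum_{d\mid n}\prod_{p\mid d}\bigl(S(p)^\theta-1\bigr),
$$
and all terms are non-negative. The sum in question is therefore at most
$$
x\prod_{p\le x}\Bigl(1+\frac{S(p)^\theta-1}{p}\Bigr)\le x\exp\Bigl(\sum_{p\le x}\frac{S(p)^\theta}{p}\Bigr).
$$
Let $f$ be the multiplicative function with $f(\ell^a)=\ell^{a\theta}-\ell^{(a-1)\theta}$ for $\ell\le z$ and $f(\ell^a)=0$ for $\ell>z$, where $a\ge1$. Then $f\ge0$ and $S(p)^\theta=\sum_{k\mid p-1}f(k)$. By (\ref{eq:BT}),
$$
\sum_{p\le x}\frac{S(p)^\theta}{p}\ll L\sum_{k\ge1}\frac{f(k)}{\varphi(k)}
=L\prod_{\ell\le z}\Bigl(1+\frac{\ell^\theta-1}{(\ell-1)(1-\ell^{\theta-1})}\Bigr).
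$$
We have $\theta\le1/2$, and $\ell^\theta-1\ll\theta\log\ell$ for $\ell\le z$. Since $\sum_{\ell\le z}(\log\ell)/\ell\ll\log z$, the last product is bounded.
\end{proof}

From now on $\kappa=3c+6$. As $y^\theta=(\log x)^\kappa$, Lemma~\ref{lem:smooth} gives
\begin{equation}
\label{eq:smooth}
|\{n\le x\colon n\textrm{ is square-free and }S(n)>y^{1/3}\}|\le\frac{x}{(\log x)^2}.
\end{equation}

The second lemma will show that $H_m$ usually lies in $\la q\ra$. It is a statement of Artin type on average (compare \cite{St}). The proof uses Linnik's device of applying the large sieve to a high power of a short character sum.

\begin{lemma}
\label{lem:artin}
Let $\mathcal P$ be the set of pairs $(p,q)$ of distinct primes in $(y,x]$ such that $q$ is an $\ell$-th power modulo $p$ for some prime $\ell>z$ dividing $p-1$. Then
$$
\sum_{(p,q)\in\mathcal P}\frac1{pq}\ll\frac{L^2}{z}.
$$
\end{lemma}

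\begin{proof}
Cover $(y,x]$ by $O(\log x)$ disjoint intervals of the form $(P,2P]$ with $y\le P<x$. Fix two of them, $(P,2P]$ and $(Q,2Q]$, possibly equal. Let $\mathcal Q$ be the set of primes in $(Q,2Q]$, so that $|\mathcal Q|\le Q$. For a prime $p\in(P,2P]$ put
$$
M_p=\max_{\substack{\chi\bmod p\\ \chi\ne\chi_0}}\Bigl|\sum_{q\in\mathcal Q}\chi(q)\Bigr|.
$$
Let $\delta=(\log x)^{-7}$.

\medskip
\noindent{\sc Claim:} $\sum_{P<p\le2P}M_p\ll\delta PQ$.
\medskip

Let $u$ be the least positive integer with $Q^u\ge P^2$. Then $u\le1+2\log P/\log Q\le\log x$. We can write
$$
\Bigl(\sum_{q\in\mathcal Q}\chi(q)\Bigr)^u=\sum_{k\le(2Q)^u}a_k\chi(k),
$$
where the $a_k$ do not depend on $\chi$, $0\le a_k\le u!$, and $\sum_ka_k\le Q^u$. By (\ref{eq:LS}),
$$
\sum_{P<p\le2P}M_p^{2u}\le\bigl((2Q)^u+4P^2\bigr)\,u!\,Q^u\le5(2u)^uQ^{2u}.
$$
So the number of $p$ with $M_p>\delta Q$ is at most
$$
5(2u/\delta^2)^u\le5(\log x)^{16u}\le5(\log x)^{16}P^{32L/\log Q}\le P^{1/2}.
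$$
The last step uses $\log P,\log Q\ge5L\log L$. For these $p$ we use the trivial bound $M_p\le Q$. As $P^{-1/2}\le\delta$, the claim follows.

\medskip
Let $\ell$ divide $p-1$. The number of $q\in\mathcal Q$ that are nonzero $\ell$-th powers modulo $p$ is
$$
\frac1\ell\sum_{\chi^\ell=\chi_0}\sum_{q\in\mathcal Q}\chi(q)\le\frac{|\mathcal Q|}{\ell}+M_p.
$$
Also $p-1$ has $O(\log x)$ prime divisors. By the claim, the contribution of our two intervals to the sum in the lemma is
$$
\ll\Bigl(\sum_{q\in\mathcal Q}\frac1q\Bigr)\Bigl(\sum_{P<p\le2P}\frac1p\sum_{\substack{\ell\mid p-1\\ \ell>z}}\frac1\ell\Bigr)+\delta\log x.
$$
Summing over all pairs of intervals and using (\ref{eq:BT}), we obtain a total of
$$
\ll L^2\sum_{\ell>z}\frac1{\ell^2}+\delta(\log x)^3\ll\frac{L^2}{z},
$$
as required.
\end{proof}

\begin{proposition}
\label{pro:count}
With $O(xL^2/z)$ exceptions, every $n\le x$ with no prime factor up to $y$ is admissible and has only good prime divisors.
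\end{proposition}

\begin{proof}
Among the integers $n\le x$ with no prime factor up to $y$, we discard seven sets in turn. Each has size $O(xL^2/z)$; recall that $z\le(\log x)^2$.

\begin{enumerate}[(a)]
\item Those with $\gcd(n,\varphi(n))>1$. Such an $n$ is divisible by $q^2$, or by $pq$ with $p\equiv1\pmod q$, for some $q>y$. By (\ref{eq:BT}) there are $\ll xL\sum_{q>y}q^{-2}\ll xL/y$ of them.

\item Those with a divisor $d\in\E$. Here $d>y$, so Proposition~\ref{pro:sparse} and partial summation give the bound $O(x/y^{1/2})$.

\item Those with $\tau(n)>(\log x)^3$. There are $O(x/(\log x)^2)$ of them, since $\sum_{n\le x}\tau(n)\ll x\log x$.

\item Those remaining with $S(n)>y^{1/3}$. These are counted by (\ref{eq:smooth}).

\item Those with two distinct prime divisors $p,p'$ such that $p-1$ and $p'-1$ have a common prime factor $\ell>z$. By (\ref{eq:BT}) there are $\ll x\sum_{\ell>z}L^2/\ell^2\ll xL^2/z$ of them.

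\item Those divisible by $pq$ for some $(p,q)\in\mathcal P$. By Lemma~\ref{lem:artin} there are $O(xL^2/z)$ of them.

\item Those remaining that can be written as $n=qm$ with $q$ a prime dividing $N(m,H_m)$. Here $m$ is square-free and $m\le x/y$. By (c), (d) and Lemma~\ref{lem:norm},
\begin{equation}
\label{eq:orbits}
t(m,H_m)\le\tau(m)S(m)\le(\log x)^3y^{1/3}.
\end{equation}
By Lemma~\ref{lem:norm} again, $N(m,H_m)$ is nonzero and has $O((\log x)^4y^{1/3})$ prime divisors. This bounds the number of choices of $q$ for each $m$, so we discard $O(x(\log x)^4y^{-2/3})$ integers.
\end{enumerate}

Let $n$ be an integer that has not been discarded. It is odd, and it is admissible by (a) and (b). Let $q$ be a prime divisor of $n$ and put $m=n/q$.

Consider a prime $\ell>z$ dividing $\varphi(m)$. By (e), $\ell$ divides $p-1$ for exactly one prime divisor $p$ of $m$. By (f), $q$ is not an $\ell$-th power modulo $p$. The order of $q$ modulo $p$ is therefore divisible by the full power of $\ell$ in $p-1$, which is the full power of $\ell$ in $\varphi(m)$. So $\la q\ra$ contains the Sylow $\ell$-subgroup of $\ZZ_m^*$. As this holds for all such $\ell$, we have $H_m\le\la q\ra$.

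The bound (\ref{eq:orbits}) applies to $m$ and gives $t(m,H_m)<y<q$. By (g), $q$ does not divide $N(m,H_m)$. Lemma~\ref{lem:full} now shows that $q$ is good for $n$.
\end{proof}

The two remaining theorems correspond to the two extreme choices of $z$.

\medskip

\begin{proofof}{the:main1}
Take $z=L^5$. Then $y=(\log x)^{C\log\log\log x}$ with $C=5\kappa$. The number of $n\le x$ with no prime factor up to $y$ is $\gg x/\log y\gg x/(L\log L)$. By Proposition~\ref{pro:count}, all but $O(x/L^3)$ of them are admissible and have only good prime divisors. For these $n$, Theorem~\ref{the:main3} shows that every transitive group of degree $n$ contains a sharply transitive subset, and that $I(n)=1$.
\end{proofof}

\begin{proofof}{the:main2}
Take $z=(\log x)^2$, so that $\log y=2\kappa L^2$. By (\ref{eq:Landau}), the number of products of $k$ distinct primes up to $x$ that have a prime factor $q\le y$ is
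$$
\ll_k\sum_{q\le y}\frac{xL^{k-2}}{q\log x}\ll\frac{xL^{k-2}\log L}{\log x}.
$$
By Proposition~\ref{pro:count} and Theorem~\ref{the:main3}, the conclusion holds for all the other products, with $O(xL^2/(\log x)^2)$ exceptions. Both bounds are of smaller order than (\ref{eq:Landau}).
\end{proofof}

\begin{remark}
\label{rem:sharp}
{\rm
The following heuristic, which is not used above, suggests that Theorem~\ref{the:main1} is best possible apart from the value of $C$. A random code of length $m$ and dimension $k$ over $\FF_q$ has about $q^k(1-1/q)^m$ words of full weight, so it should have none when $m/k$ is much larger than $q\log q$. A minimal cyclic code has dimension at most the exponent of $\ZZ_m^*$. For almost all $m\le x$ this exponent is $m\exp(-(1+o(1))L\log L)$, by \cite{EPS}. One therefore expects a prime divisor $q\le\exp((1-\varepsilon)L\log L)$ of a typical $n$ to be bad. It remains open whether the integers with $I(n)=1$ have density zero.
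}
\end{remark}

\end{document}
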